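\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\uk}{\underline{k}}
\newcommand{\ux}{\underline{x}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ML}{{\rm ML}}
\newcommand{\Sd}{{\cal S}_\delta}

\title{Locality and the Indispensability of Ghost Fields in the\\
Light-Cone Gauge Quantization of Interacting Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the free electromagnetic field, Nakawaki and McCartor exhibited ghost
fields which give a meaning to the antiderivative $\partial_-^{-1}$ and lead
to the Mandelstam-Leibbrandt (ML) propagator. We show that this structure is
forced by local commutativity and positivity of the energy, and that it
persists under interactions. For time-like or light-like $n$, the $N$-point
functions of any local positive-energy theory have a local positive-energy
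antiderivative along $n$. It is given by a closed formula and is unique, at
distinct transverse positions and up to zero-frequency modes. In this sense
the correlation functions of an abelian field strength determine all those of
the potential in the gauge $n\cdot A=0$, and every external leg carries the ML
pole. The two-point function is found without these two restrictions. The
weight of its ghost part is the full photon propagator at space-like momentum.
We prove that every local potential has infinitely many negative-norm states,
that no local potential exists for space-like $n$, and we determine exactly
when ghosts can be avoided by giving up locality.
\end{abstract}

\section{Introduction}

Light-front field theory owes much of its appeal to the gauge
$A_-=n\cdot A=0$, in which the potential appears to be expressible through
physical degrees of freedom alone \cite{BPP}. The price is that $\partial_-$
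has to be inverted. In this gauge, for any gauge group,
\begin{equation}
\partial_-A_\mu=F_{-\mu},
\label{basic}
\end{equation}
which leaves an $x^-$-independent field undetermined. In momentum space the
ambiguity is the choice of a prescription for the pole at $k_-=n\cdot k=0$.
Agreement with covariant gauges is obtained in perturbation theory with the
Mandelstam-Leibbrandt (ML) prescription $1/(k_-+i0\sgn k_+)$ \cite{ML}.

Bassetto et al.\ derived this prescription by equal-time quantization in a
space with indefinite metric \cite{BDLS}. Light-front versions \cite{MR} and
extensions to $n^2\neq0$ \cite{Laz} followed. Nakawaki and McCartor \cite{NM}
quantized the free electromagnetic field in the coordinates
\begin{equation}
x^-=x^0\cos\theta-x^3\sin\theta,\qquad x^+=x^0\sin\theta+x^3\cos\theta,
\label{coord}
\end{equation}
which connect the temporal gauge ($\theta=0$) with the light-cone gauge
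($\theta=\pi/4$). They found that two $x^-$-independent ghost fields $B$ and
$C$ make the antiderivatives well defined and produce the ML propagator. They
later treated $\theta>\pi/4$ and perturbative QED \cite{NM2}. These
constructions start from canonical commutators and free fields. They show that
a particular set of ghosts suffices. They do not decide whether another set,
or none, would do, or what the antiderivative is in the exact theory.

Several results point towards necessity. Strocchi proved that a local
potential cannot obey the Maxwell equations as operator equations \cite{Str}.
Nakanishi pointed out that axial gauges require an indefinite metric
\cite{Nak}, and their singular behaviour in Hilbert space is familiar from
string-localized fields \cite{MSY}. The closest result to ours is due to
L\"offelholz, Morchio and Strocchi \cite{LMS}. For $\theta=0$, assuming
locality and invariance under translations, rotations and parity, they
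expressed the interacting two-point function of $A_i$ through that of
$F_{\mu\nu}$ and showed that it is indefinite. In the light-cone gauge,
causality has long been used to motivate prescriptions \cite{PS}. The free ML
propagator is known to be an integral starting at $x^-=0$ \cite{Bas}, and its
commutator vanishes at space-like separation \cite{DF}. We know of no earlier
existence or uniqueness theorem for the antiderivative of general interacting
$N$-point functions, and of no nonperturbative classification of the two-point
function for $\theta\neq0$.

In this paper we replace the canonical formalism by two requirements: local
commutativity, and positivity of the energy $k_0$ in one Lorentz frame. For
$n^2\geq0$ they fix the antiderivative, including its ghost part, and no field
equation is needed. Two ideas are borrowed from general field theory. One is
the recovery of Wightman functions from commutators by energy positivity
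\cite{Rue}. The other is the geometric argument behind the Steinmann relations
\cite{Ste}.

In sect.~2 the antiderivative is constructed for all $N$, its uniqueness is
proved, and the ML prescription is deduced (statements (I) and (II)). In
sect.~3 the exact two-point function is obtained (statement (III)). In sect.~4
we decide for every $\theta$ when negative norms are unavoidable (statement
(IV)). Sect.~5 contains concluding remarks, and two estimates are verified in
the appendices.

\section{Local Antiderivatives in the Auxiliary Coordinates}

We use (\ref{coord}) with $0\le\theta\le\pi/2$. Then
$\partial_-=n\cdot\partial$, where $n=(\cos\theta,0,0,-\sin\theta)$ in
ordinary components and $n^2=\cos2\theta$. Any gauge vector takes this form
after a rotation and a rescaling. We write $\ux=(x^+,x_\perp)$ and
$\uk=(k_+,k_\perp)$, and denote the step function by $\Theta$ and the closed
forward cone by $\bar V_+$. We have
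\begin{align}
x^2&=n^2\{(x^-)^2-(x^+)^2\}+2\sin2\theta\,x^+x^--x_\perp^2,\label{xsq}\\
k^2&=n^2(k_-^2-k_+^2)+2\sin2\theta\,k_+k_--k_\perp^2,\qquad
k_0=k_-\cos\theta+k_+\sin\theta .\label{ksq}
\end{align}
Throughout sects.~2 and 3 we take $0\le\theta\le\pi/4$. Three facts then hold
for a vector $\xi$.
\begin{itemize}
\item[(a)] $\xi^-\ge0$ if $\xi\in\bar V_+$.
\item[(b)] $\xi^2$ is a convex function of $\xi^-$. Hence the space-like
points on a line parallel to $n$ form an interval.
\item[(c)] If $0<\delta\le1$ and $|\xi_\perp|\ge\delta$, this interval
contains all $\xi^-$ with
\begin{equation}
|\xi^-|\le\eta(\xi^+)\equiv\frac{\delta^2}{4\sqrt{1+(\xi^+)^2}},
\end{equation}
because there $\xi^2\le\delta^4/16+\delta^2/2-\delta^2<0$.
\end{itemize}

\subsection{Local Families of Correlation Functions}

Fix $\delta\in(0,1]$ and a finite set of space-time points. Let $\Sd$ be the
space of Schwartz functions of these points which are supported where all
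mutual transverse distances are at least $\delta$. In this section a
distribution is a continuous linear functional on $\Sd$. Fourier
transformation in the longitudinal variables preserves $\Sd$. We use the
convention $e^{-ik\cdot x}$ at each point.

A \emph{local family} $w$ assigns a distribution $w_\pi$ to each ordering
$\pi$ of the points, subject to three conditions.
\begin{itemize}
\item[(T)] Each $w_\pi$ is translation invariant.
\item[(L)] If $\pi$ and $\pi'$ differ by an exchange of two neighbours, then
$w_\pi=w_{\pi'}$ where these two points are space-like separated.
\item[(E)] For each initial segment of $\pi$, the sum of the energies of its
points is nonnegative on the support of the Fourier transform of $w_\pi$.
\end{itemize}
The vacuum expectation values of local fields in a theory with positive energy
form such a family. For Fermi fields the sign of the permutation is included
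in $w_\pi$. We assume neither Lorentz covariance nor a positive metric.
Derivatives and differences of local families are local families.

We single out one point $x$ and call the others $y_1,\dots,y_N$. Derivatives
act on $x$. A family is \emph{static} if some power of $\partial_0$
annihilates it, that is, if it contains only zero frequency in $x$. It
\emph{decays} if it tends weakly to zero as $x^+$ is translated to $+\infty$
with all other coordinates fixed. We shall prove the following.

\medskip\noindent
{\bf(I)} \emph{Let $w$ be a local family. For every sufficiently large $M$
there is a local family $u$, given by (\ref{main}) below, with
\begin{equation}
\partial_-u=\partial_0^Mw .
\label{prob}
\end{equation}
Two local families with the same $\partial_-$-derivative differ by a static
family. If $\theta>0$ and both decay, they are equal.}

\medskip\noindent
The factor $\partial_0^M$ can be divided out wherever $k_0\ne0$. It does not
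remove the ghosts, which for $\theta>0$ sit at $k_-=0$ with
$k_0=k_+\sin\theta\neq0$.

\subsection{Construction of the Antiderivative}

Fix an ordering of the $y$'s, say $y_1,\dots,y_N$. For $0\le j\le N$ let $w_j$
be the member of the family in which $x$ stands after the first $j$ of them.
The commutator
\begin{equation}
d_j=w_{j-1}-w_j\qquad(1\le j\le N)
\end{equation}
vanishes where $x-y_j$ is space-like. We integrate each $d_j$ from its own
base point $x^-=y_j^-$. To do so, choose a smooth function $\varphi$ supported
in $(-1,1)$ with integral one, and put
\begin{equation}
\varphi_j=\frac1{\eta_j}\varphi\Big(\frac{x^--y_j^-}{\eta_j}\Big),\qquad
\eta_j=\eta(x^+-y_j^+),\qquad \bar f=\int f\,dx^-,
\end{equation}
\begin{equation}
K_jf=-\int_{-\infty}^{x^-}(f-\varphi_j\bar f)\,dx^-,\qquad
\langle c_j,f\rangle=\langle d_j,K_jf\rangle .
\label{K}
\end{equation}
It is verified in Appendix A that $K_j$ maps $\Sd$ continuously into itself.

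Since $K_j\partial_-f=-f$, we have $\partial_-c_j=d_j$. If $f$ has compact
support where $x-y_j$ is space-like, then so has $K_jf$, by (b) and (c). Hence
$c_j$ vanishes in that region. These two properties determine $c_j$. Indeed,
$f=\varphi_j\bar f-\partial_-K_jf$, and the first term is supported where
$x-y_j$ is space-like. Therefore any distribution $c$ which vanishes there
satisfies
\begin{equation}
\langle c,f\rangle=\langle\partial_-c,K_jf\rangle .
\label{rigid}
\end{equation}

Next we split frequencies. Let $k_0$ be the energy of $x$, and let $\chi$ be
smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\begin{equation}
P_\pm=\lim_{\epsilon\downarrow0}\chi(\pm k_0/\epsilon)\,(-ik_0)^M .
\end{equation}
Only finitely many distributions $w_j$, $c_j$ occur. Their Fourier transforms
are therefore bounded by one Schwartz seminorm, involving derivatives up to
some order $p$. If $k_0^Mf$ is smoothly cut off to $|k_0|\le2\epsilon$, its
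seminorm is $O(\epsilon^{M-p})$. Hence for $M>p$ the limits exist on these
distributions, and $P_++P_-=\partial_0^M$.

The antiderivative is
\begin{equation}
u_j=P_+\sum_{l>j}c_l-P_-\sum_{l\le j}c_l\qquad(0\le j\le N),
\label{main}
\end{equation}
with the same definition for every ordering of the $y$'s. Condition (T) holds
because $K_j$ and $P_\pm$ commute with translations. We check the other
properties in turn.

\medskip\noindent
(1) \emph{The differential equation.} By (E), $w_0$ is supported in
$k_0\ge0$. By (E) and (T), $w_N$ is supported in $k_0\le0$. Thus
$P_-w_0=P_+w_N=0$, and
\begin{equation}
\partial_-u_j=P_+(w_j-w_N)-P_-(w_0-w_j)=\partial_0^Mw_j .
\end{equation}

\noindent
(2) \emph{Locality between $x$ and $y_j$.} We have
$u_{j-1}-u_j=\partial_0^Mc_j$, which vanishes where $x-y_j$ is space-like.

\medskip\noindent
(3) \emph{Locality among the $y$'s.} This needs proof because different
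commutators were integrated from different base points. Let $y_a,y_b$ be
neighbours in the ordering of the $y$'s, and let a prime refer to the ordering
in which they are exchanged. In both orderings, $d_l$ and $c_l$ refer to the
commutator with the point $y_l$. We work in the region $(y_a-y_b)^2<0$, which
$K_l$ and $P_\pm$ preserve since they act on $x$ only.

For $l\neq a,b$, (L) gives $d_l=d_l'$ and hence $c_l=c_l'$. In the sum
$d_a+d_b$ the term with $x$ between $y_a$ and $y_b$ cancels, so (L) also gives
$d_a+d_b=d_a'+d_b'$. The distribution
\begin{equation}
e=d_a-d_a'=d_b'-d_b
\end{equation}
therefore vanishes where $x$ is space-like to $y_a$, and also where $x$ is
space-like to $y_b$. From (\ref{K}),
\begin{equation}
\langle c_a+c_b-c_a'-c_b',f\rangle=\langle e,(K_a-K_b)f\rangle
=\Big\langle e,\;\bar f\int_{-\infty}^{x^-}(\varphi_a-\varphi_b)\,dx^-\Big\rangle .
\label{stein}
\end{equation}
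Consider a point in the support of the last test function. If
$|x^--y_a^-|\le\eta_a$ or $|x^--y_b^-|\le\eta_b$, then $x$ is space-like to
$y_a$ or to $y_b$ by (c). Otherwise $x^-$ lies strictly between $y_a^-$ and
$y_b^-$, say $y_a^-<x^-<y_b^-$. If $x$ were space-like to neither point, (a)
would give $x-y_a\in\bar V_+$ and $y_b-x\in\bar V_+$. Then
$y_b-y_a\in\bar V_+$, contrary to assumption. So the test function is
supported where $e$ vanishes, and (\ref{stein}) is zero.

When $y_a$ and $y_b$ are neighbours in the full ordering, $x$ does not stand
between them. Then $c_a$ and $c_b$ occur in the same sum in (\ref{main}), and
$u_j=u_j'$.

\medskip\noindent
(4) \emph{Positivity of the energy.} Let $q_m$ be the sum of the energies of
$y_1,\dots,y_m$, with $q_0=0$. The initial segments common to $w_{l-1}$ and
$w_l$ show that the Fourier transform of $d_l$ is supported in
\begin{equation}
q_m\ge0\quad(m<l),\qquad k_0+q_m\ge0\quad(m\ge l).
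\label{supp}
\end{equation}
Each of these segments contains both $x$ and $y_l$ or neither, so $K_l$
commutes with its time translations. The support condition for a segment says
that certain superpositions of its time translations annihilate the
distribution. Hence $c_l$ also obeys (\ref{supp}).

On $P_+c_l$ we have in addition $k_0\ge0$, so $k_0+q_m\ge0$ for \emph{all}
$m$. On $P_-c_l$ we have $k_0\le0$, so $q_m\ge0$ for \emph{all} $m$. In
(\ref{main}), $P_+$ occurs with $l>j$ and $P_-$ with $l\le j$. Every term of
$u_j$ therefore satisfies $q_m\ge0$ for $m\le j$ and $k_0+q_m\ge0$ for
$m\ge j$. This is (E), and the existence part of (I) is proved.

\subsection{Uniqueness and the Correlation Functions of the Potential}

Let $u$ be a local family with $\partial_-u=0$. Applying (\ref{rigid}) to
$u_{j-1}-u_j$ gives $u_0=u_1=\dots=u_N$. The first of these is supported in
$k_0\ge0$ and the last in $k_0\le0$. Hence all are supported at $k_0=0$, and
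$\partial_0^Mu=0$ for some $M$. Now
$\partial_0=\cos\theta\,\partial_-+\sin\theta\,\partial_+$, so for $\theta>0$
we get $\partial_+^Mu=0$. Then $u$ depends polynomially on translations of
$x^+$, and it vanishes if it decays. This completes the proof of (I).

We now apply (I) to (\ref{basic}). Suppose we are given the Wightman functions
of an abelian field strength obeying the Bianchi identity, together with any
other local observables. Let $w$ be the family with
$F_{-\mu_1}(x_1),\dots,F_{-\mu_r}(x_r)$ at $r$ of the points. The output of
(I) is again a local family, so we can apply it at $x_1,\dots,x_r$ in
succession. We obtain a local family $u$ with
\begin{equation}
\prod_{a=1}^r\partial_-^{(a)}\,u=\prod_{a=1}^r(\partial_0^{(a)})^M\,w .
\label{allN}
\end{equation}
It defines the correlation functions of
$\partial_0^MA_{\mu_1},\dots,\partial_0^MA_{\mu_r}$ with the other
observables, and it vanishes if some $\mu_a=-$.

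The uniqueness statement can also be applied one point at a time. It shows
that a local family annihilated by $\prod_a\partial_-^{(a)}$ is annihilated by
a power of $\prod_a\partial_0^{(a)}$. Thus, after increasing $M$ if necessary,
$u$ has the following properties.
\begin{itemize}
\item[(1)] It agrees with any other given local solution of (\ref{allN}). In
particular it does not depend on the order in which the points were treated.
\item[(2)] It is hermitian, because complex conjugation with reversal of the
ordering yields another local solution.
\item[(3)] Its curl at all $r$ points gives the correlation functions of
$\partial_0^MF_{\mu\nu}$. Indeed, the two families have the same image under
$\prod_a\partial_-^{(a)}$, by the Bianchi identity
$\partial_\mu F_{-\nu}-\partial_\nu F_{-\mu}=\partial_-F_{\mu\nu}$.
\end{itemize}

The estimates of Appendix A depend on $\delta$ only through their constants.
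For Wightman functions tempered on all of space-time, $M$ can therefore be
chosen independently of $\delta$. By (\ref{rigid}) the results for different
$\delta$ agree. They define $u$ at all configurations with distinct transverse
positions.

\subsection{The ML Prescription for All Green Functions}

On $\Sd$, time ordering needs no renormalization. Let $O_\pi$ be the open set
on which $z^0-z'^0>-\delta$ whenever the point $z$ precedes the point $z'$ in
$\pi$. These sets cover all configurations. On $O_\pi\cap O_{\pi'}$, two
points ordered oppositely by $\pi$ and $\pi'$ have $|z^0-z'^0|<\delta$, and so
are space-like separated. Hence $w_\pi=w_{\pi'}$ there. A partition of unity
with bounded derivatives joins the $w_\pi$ into one distribution $\tau[w]$,
the time-ordered function. This operation commutes with derivatives.

\medskip\noindent
{\bf(II)} \emph{Let $u$ be any local family and $w=\partial_-u$. For
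$k_0\ne0$ the Fourier transforms in $x^\pm$ satisfy
\begin{equation}
\hat\tau[u]=\frac{i}{k_-+i0\sgn k_0}\,\hat\tau[w].
\label{MLall}
\end{equation}
More precisely, let the other variables be smeared with compact support. Then
for $\pm k_0>0$, $\hat\tau[w]$ is the boundary value of a function analytic in
$\pm{\rm Im}\,k_->0$, and $\hat\tau[u]$ is the boundary value of $i/k_-$ times
that function.}

\medskip
To prove this, let $\tau'$ be the distribution in which the $y$'s are time
ordered and $x$ stands last. It is supported in $k_0\le0$. For $k_0>0$ we may
therefore replace $\tau$ by $r=\tau-\tau'$.

We claim that $r$ vanishes where $x^-<\min_jy_j^-$. In $O_\pi$, a point $y_j$
following $x$ has $x^0-y_j^0>-\delta$. If it were not space-like to $x$, then
$|x^0-y_j^0|\ge\delta$, hence $x-y_j\in\bar V_+$, and (a) would give
$x^-\ge y_j^-$. So in the stated region $x$ can be moved to the last place,
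which proves the claim.

Thus $r[u]$ and $r[w]$ have support bounded below in $x^-$, and
$\partial_-r[u]=r[w]$. Their Laplace transforms are analytic in
${\rm Im}\,k_->0$ and satisfy $-ik_-\hat r[u]=\hat r[w]$ there. For $k_0<0$
one places $x$ first instead. This proves (II).

We add two remarks. First, for $\theta>0$ we have $\sgn k_0=\sgn k_+$ at
$k_-=0$, so (\ref{MLall}) is the ML prescription. At $\theta=0$ the pole lies
within $k_0=0$, and (II) does not constrain it. This explains why a special
vacuum had to be chosen at $\theta=0$ in ref.~\cite{NM}. Second, (\ref{basic})
also holds for Yang-Mills fields. Any formulation of such a theory which
satisfies (T), (L) and (E) therefore obeys (\ref{MLall}) on every gluon leg.

\section{The Exact Two-Point Function and Its Ghost Part}

For two points we can include coincident transverse positions and zero
frequency. Let $A_\mu$ be a hermitian abelian potential in a space with a
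possibly indefinite metric, with a tempered two-point function
\begin{equation}
\langle\Omega|A_\mu(x)A_\nu(y)|\Omega\rangle
=\int\frac{d^4k}{(2\pi)^3}\,W_{\mu\nu}(k)\,e^{-ik\cdot(x-y)} .
\end{equation}
The commutator corresponds to $C_{\mu\nu}(k)=W_{\mu\nu}(k)-W_{\nu\mu}(-k)$.

We call a tempered hermitian $W$ \emph{admissible} if $n^\mu W_{\mu\nu}=0$ and
if it gives the same two-point function of $F_{\mu\nu}$ as the
K\"all\'en-Lehmann form $-g_{\mu\nu}\varrho(k)$. Here
\begin{equation}
\varrho(k)=\int d\rho(m^2)\,\Theta(k_0)\delta(k^2-m^2),\qquad
\rho\ge0,\qquad 0<\int\frac{d\rho(m^2)}{1+m^2}<\infty .
\end{equation}
The measure $\rho$ contains all the dynamics that we need. The free field has
$d\rho=\delta(m^2)dm^2$. We put
\begin{equation}
\Delta(k^2)=\int\frac{d\rho(m^2)}{m^2-k^2},\qquad
G_{\mu\nu}=-k_-^2g_{\mu\nu}+k_-(n_\mu k_\nu+k_\mu n_\nu)-n^2k_\mu k_\nu .
\end{equation}
By (\ref{basic}), every admissible $W$ satisfies
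\begin{equation}
k_-^2W_{\mu\nu}=G_{\mu\nu}\,\varrho .
\label{EE}
\end{equation}
We call $W$ \emph{local} if the commutator vanishes at all space-like
separations. It has \emph{positive energy} if it is supported in $k_0\ge0$.

\subsection{The Local Solution}

For $m>0$ define
\begin{equation}
W^m_{\mu\nu}=\frac{G_{\mu\nu}}{k_-^2}\,\Theta(k_0)\delta(k^2-m^2)
+\Theta(k_+)\frac{G_{\mu\nu}}{m^2-k^2}\,\delta'(k_-).
\label{Wm}
\end{equation}
The two terms have disjoint supports, because on $k_-=0$ we have $k^2=-Q$ with
$Q=k_\perp^2+n^2k_+^2\ge0$. It is verified in Appendix B that $W^m$ has a
limit $W^0$ as $m\to0$, and that
\begin{equation}
|\langle W^m_{\mu\nu},f\rangle|\le\frac{\|f\|}{1+m^2}\qquad(m\ge0)
\label{bound}
\end{equation}
for a fixed Schwartz norm. We can therefore define
\begin{equation}
W^{\ML}=\int d\rho(m^2)\,W^m .
\label{WML}
\end{equation}
Appendix B also shows that $W^{\ML}$ decays in $x^+$.

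Admissibility, positive energy and locality pass to limits and to integrals
over $m$. It suffices to check them for (\ref{Wm}). We have
$n^\mu G_{\mu\nu}=0$ and
\begin{equation}
G_{\mu\nu}\delta'(k_-)=-(n_\mu k_\nu+k_\mu n_\nu)\delta(k_-)
-n^2k_\mu k_\nu\delta'(k_-).
\end{equation}
Thus $W^m$ differs from $-g_{\mu\nu}\Theta(k_0)\delta(k^2-m^2)$ only by terms
proportional to $k_\mu$ or $k_\nu$, which drop out of the field strength. The
energy is nonnegative by (\ref{ksq}).

For locality, consider
\begin{equation}
R_{\mu\nu}(k)=\frac{G_{\mu\nu}}{k_-^2(m^2-k^2)},
\end{equation}
and let $R^\pm$ be its boundary values from ${\rm Im}\,k$ in the open forward
and backward cones. Up to a constant, $R^+$ is the Fourier transform of
$G_{\mu\nu}(i\partial)$ applied to the convolution of the retarded
Klein-Gordon function with $x^-\Theta(x^-)\delta^{(3)}(\ux)$. Both factors are
supported in $\bar V_+$, since $n\in\bar V_+$, and hence so is the
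convolution. In the same way $R^-$ comes from a distribution supported in
$-\bar V_+$. The two singular surfaces of $R$ are disjoint, so
\begin{equation}
\frac{R^+_{\mu\nu}-R^-_{\mu\nu}}{2\pi i}
=\frac{G_{\mu\nu}}{k_-^2}\sgn(k_0)\delta(k^2-m^2)
+\frac{G_{\mu\nu}}{m^2-k^2}\delta'(k_-)
=W^m_{\mu\nu}(k)-W^m_{\nu\mu}(-k).
\end{equation}
Hence $W^m$ is local.

At space-like momenta, where $\varrho$ vanishes, (\ref{WML}) reduces to its
ghost part,
\begin{equation}
W^{\ML}_{\mu\nu}=-\Theta(k_+)\,\Delta(k^2)
\big\{(n_\mu k_\nu+k_\mu n_\nu)\delta(k_-)+n^2k_\mu k_\nu\delta'(k_-)\big\}
\qquad(k^2<0).
\label{ghost}
\end{equation}
For the free field at $\theta=\pi/4$, the factor $\Delta$ equals
$1/k_\perp^2$. Then (\ref{ghost}) is the two-point function of the field
$-(n_\mu B+\partial_\mu C)/\partial_\perp^2$ of ref.~\cite{NM}. The whole
effect of the interaction on it is the factor $k_\perp^2\Delta(-k_\perp^2)$,
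the ratio of the full photon propagator to the free one.

\subsection{Uniqueness of the Solution}

We shall use the short-distance condition
\begin{equation}
\lambda\,C_{\mu\nu}(\lambda k)\to0\quad\mbox{weakly as }\lambda\to\infty .
\label{S}
\end{equation}
It says that the commutator is less singular than $|x|^{-3}$ at the origin.
The canonical behaviour is $|x|^{-2}$.

\medskip\noindent
{\bf(III)} \emph{Every admissible local $W$ satisfies
\begin{equation}
C_{\mu\nu}=C^{\ML}_{\mu\nu}+a_{\mu\nu}(\uk)\delta(k_-)
+b_{\mu\nu}(\uk)\delta'(k_-)
\label{class}
\end{equation}
with polynomials $a$ and $b$. Suppose further that $\int d\rho/(1+m)<\infty$.
Then (\ref{S}) holds if and only if $C=C^{\ML}$. If in addition $\theta>0$,
then $W^{\ML}$ is the only admissible two-point function which is local, has
positive energy, decays and obeys (\ref{S}).}

\medskip
Put $Y=C-C^{\ML}$. It contributes nothing to the commutator of $F_{-\mu}$ with
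$F_{\sigma\nu}$, so that
\begin{equation}
k_-(k_\sigma Y_{\mu\nu}-k_\nu Y_{\mu\sigma})=0 .
\label{mixed}
\end{equation}
Taking $\sigma=-$ gives $k_-^2Y=0$. In position space $Y$ therefore has the
form $\alpha(\ux)+x^-\beta(\ux)$. By (\ref{xsq}), every line parallel to $n$
with $\ux\ne0$ contains space-like points. For $x_\perp\neq0$ take $x^-=0$,
and otherwise take $x^-=-x^+/2$. Locality thus confines $\alpha$ and $\beta$
to $\ux=0$, which gives (\ref{class}).

Next, $W^m(\lambda k)=\lambda^{-2}W^{m/\lambda}(k)$. By (\ref{bound}), the
smeared value of $\lambda C^{\ML}(\lambda k)$ is at most a constant times
$\int d\rho\,\lambda/(\lambda^2+m^2)$. For $\lambda\ge1$ the integrand is at
most $2/(1+m)$, so the integral tends to zero. Thus $C^{\ML}$ obeys (\ref{S}).
If $C$ obeys it too, then
\begin{equation}
a(\lambda\uk)\delta(k_-)+\lambda^{-1}b(\lambda\uk)\delta'(k_-)\to0 .
\end{equation}
Hence $a=0$ and $b$ is constant. Now (\ref{mixed}) gives
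$k_sb_{\mu t}=k_tb_{\mu s}$ for $s,t\in\{+,1,2\}$, and so $b=0$.

Finally, if $C=C^{\ML}$, then $Z=W-W^{\ML}$ satisfies
$Z_{\mu\nu}(k)=Z_{\nu\mu}(-k)$. Positive energy confines it to $k_0=0$, and
(\ref{EE}) confines it to $k_-=0$. For $\theta>0$ it is therefore supported at
$k_+=0$. It is then a polynomial in $x^+$, and vanishes if it decays. This
proves (III).

Nakawaki and McCartor found a term proportional to
$(x^--y^-)\delta^{(3)}(\ux-\underline y)$ in $[A_+(x),A_+(y)]$, and suggested
that it might have to be eliminated \cite{NM}. By (III), the commutator cannot
be altered in any way that preserves locality and (\ref{S}). Simply dropping
the term would change $C_{++}$ by a constant times $\delta'(k_-)$. This
violates (\ref{mixed}), and so would change a gauge-invariant commutator.

\section{Indispensability of the Indefinite Metric}

We now allow all $0\le\theta\le\pi/2$. The definition of admissibility and
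eq.~(\ref{EE}) are unchanged. We say that $W$ has \emph{infinitely many
ghosts} if the states $A(f)|\Omega\rangle$ include an infinite-dimensional
subspace on which the metric is negative definite.

\medskip\noindent
{\bf(IV)}
\begin{itemize}
\item[(i)] \emph{If $n^2\ge0$, every admissible local $W$ has infinitely many
ghosts. If $n^2<0$, no admissible local $W$ exists.}
\item[(ii)] \emph{If locality is not required, an admissible $W$ with
nonnegative metric exists if and only if either $n^2>0$, or $n^2=0$ and
\begin{equation}
\int_{0\le m<1}d\rho(m^2)\,\ln\frac1m<\infty .
\label{IR}
\end{equation}
In all other cases every admissible $W$ has infinitely many ghosts.}
\end{itemize}
Neither positivity of the energy nor (\ref{S}) is assumed. A massless photon
gives $\rho$ an atom at $m=0$, and so violates (\ref{IR}).

States with disjoint momentum supports are orthogonal. To obtain infinitely
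many ghosts, it is therefore enough to find a negative-norm state in each of
infinitely many disjoint regions of momentum space.

\subsection{Local Potentials}

Let $n^2\ge0$ and let $W$ be admissible and local. The commutator of $A_1$
with $F_{20}$, where $0$ is the ordinary time index, is proportional to
$k_2C_{10}-k_0C_{12}$. By (\ref{ghost}) and (\ref{class}), for $k^2<0$,
\begin{equation}
k_2C_{10}-k_0C_{12}
=\{p(\uk)-\cos\theta\,k_1k_2\,\Delta(-Q)\}\delta(k_-)+q(\uk)\delta'(k_-),
\label{AF}
\end{equation}
with polynomials $p$ and $q$.

The expression in braces is real analytic on the connected set
$k_\perp\neq0$, and it is not identically zero. Otherwise, setting $k_+=0$,
the function $k_1k_2\Delta(-k_\perp^2)$ would be a polynomial. Being
$o(k_\perp^2)$ at infinity, it would have degree at most one. Vanishing on
both axes, it would be zero. This contradicts $\Delta(-k_\perp^2)>0$.

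Hence (\ref{AF}) is nonzero on every small ball $O$ centred at a point with
$k_-=0$, $k_\perp\ne0$. There are then real test functions $f,g$, with Fourier
transforms supported in $O\cup(-O)$, such that
\begin{equation}
\Psi=A_1(g)|\Omega\rangle,\qquad \Phi=F_{20}(f)|\Omega\rangle
\end{equation}
satisfy $\langle\Psi|\Phi\rangle\neq0$. On the other hand
$\langle\Phi|\Phi\rangle=0$, because $\varrho$ vanishes at space-like momenta.
So $\Psi+z\Phi$ has negative norm for a suitable complex $z$. Infinitely many
of the sets $O\cup(-O)$ can be chosen disjoint, which proves the first half of
(i).

Now let $n^2<0$. We show that the commutator $c(x)$ of $A_1$ with itself
cannot even vanish at all space-like $x$ with $|x_\perp|>\delta$. On and
inside the light cone, $|x^-|$ is now bounded by a constant times $|x^+|$. If
$c$ vanished as stated, its support in $x^-$ would be bounded, locally in
$\ux$, for $|x_\perp|>\delta$. This would give
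\begin{equation}
\int dx^-\,\partial_-^2c(x)=0\qquad(|x_\perp|>\delta).
\label{line}
\end{equation}
The integrand is, up to a sign, the commutator of $F_{-1}$ with itself. In the
coordinates $(k_-,k_\perp)$ the mass-shell measure is
\begin{equation}
\frac{dk_-\,d^2k_\perp}{2\sqrt{k_-^2+|n^2|(k_\perp^2+m^2)}},
\label{shell}
\end{equation}
which can be restricted to $k_-=0$. By (\ref{EE}), the Fourier transform of
the integral in (\ref{line}) is a nonzero constant times
\begin{equation}
k_1^2\,\sgn(k_+)\int d\rho(m^2)\,\delta(|n^2|k_+^2-k_\perp^2-m^2).
\label{rest}
\end{equation}
Smear this with a nonnegative function of $k_+$ of compact support in
$(0,\infty)$, chosen so that the result is not zero. The result has compact
support in $k_\perp$. Its Fourier transform is analytic in $x_\perp$, and
cannot vanish for all $|x_\perp|>\delta$. This contradicts (\ref{line}) and
completes the proof of (i).

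Additional time derivatives only multiply (\ref{rest}) by powers of
$k_+\sin\theta$. Hence the existence part of (I) also fails for $n^2<0$, and
its range $0\le\theta\le\pi/4$ is sharp.

\subsection{Nonlocal Potentials}

For a complex vector $\varepsilon$ we have
$\bar\varepsilon^\mu G_{\mu\nu}\varepsilon^\nu=-\bar v\cdot v$, where
$v=k_-\varepsilon-(k\cdot\varepsilon)n$. Since $k\cdot v=0$, the matrix $G$ is
nonnegative on $\bar V_+$. Consequently $G\varrho/k_-^2$ is admissible and has
nonnegative metric whenever it is a tempered measure.

Conversely, suppose that the metric of an admissible $W$ is nonnegative on
states with momenta in an open set $O$. Each diagonal element of $W$ is then a
positive distribution on $O$, and hence a locally finite measure. By
(\ref{EE}) it equals $G_{\mu\mu}\varrho/k_-^2$ for $k_-\ne0$. So a
negative-norm state exists in every neighbourhood of a point near which this
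last measure has infinite mass. It remains to locate such points.

If $n^2>0$, then $G/k_-^2$ is bounded on $\bar V_+$, and $G\varrho/k_-^2$ is
tempered.

If $n^2<0$, then $G_{11}/k_-^2=1+|n^2|k_1^2/k_-^2$. By (\ref{shell}), the mass
is infinite near every point of the support of $\varrho$ with $k_-=0$ and
$k_1\ne0$. There are infinitely many such points.

If $n^2=0$, then $G_{ij}/k_-^2=\delta_{ij}$ for $i,j=1,2$, while
$G_{++}\varrho/k_-^2$ is the measure
\begin{equation}
\Theta(k_+)\,\frac{2k_+}{k_\perp^2+m^2}\,dk_+\,d^2k_\perp\,d\rho(m^2),
\qquad k_-=\frac{k_\perp^2+m^2}{2k_+}.
\end{equation}
We have
$\int_{|k_\perp|<\epsilon}d^2k_\perp/(k_\perp^2+m^2)
=\pi\ln(1+\epsilon^2/m^2)$.
If (\ref{IR}) fails, the mass is therefore infinite near each point of the ray
$k_-=0$, $k_\perp=0$, $k_+>0$. If (\ref{IR}) holds, the diagonal elements are
tempered, and so are the others by the Schwarz inequality. This proves (ii).

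\section{Concluding Remarks}

We have shown that the ghost fields of ref.~\cite{NM} do not depend on the
free theory or on canonical quantization. For $n^2\ge0$, locality fixes the
integration constant in every commutator, and positivity of the energy then
fixes the correlation functions. The outcome is (\ref{main}), which is local
for any number of points and carries the ML prescription. For admissible
two-point functions the possibilities are as follows.

\begin{center}
\begin{tabular}{c|c|c|c}
 & local & nonnegative metric & both\\ \hline
$n^2>0$ & yes & yes & no\\
$n^2=0$ & yes & if and only if (\ref{IR}) holds & no\\
$n^2<0$ & no & no & no
\end{tabular}
\end{center}

\noindent
The case $\theta=0$ of the first row is essentially contained in
ref.~\cite{LMS}, and the middle entry of the last row is Nakanishi's
observation \cite{Nak}. The last row also shows that the space-like
formulations of refs.~\cite{Laz,NM2} are necessarily nonlocal.

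Some limitations should be stated. The Wightman functions of the field
strength are an input, and we have not constructed an interacting theory. For
more than two points, (I) leaves out zero frequency and coincident transverse
positions. The extension to those positions is a renormalization problem of
the kind treated by Epstein and Glaser \cite{EG}, and we have not solved it.
The existence result for the potential covers its correlations with local
observables, not with charged fields. For Yang-Mills fields we have proved
uniqueness of the antiderivative and the ML prescription under the hypotheses
(T), (L) and (E). Whether the renormalized theory satisfies these hypotheses
is left open.

\appendix

\section{Verification of the Continuity of $K_j$}

The map $f\mapsto\bar f$ is continuous into the Schwartz functions of the
remaining variables, which include $y_j^-$. The function $\varphi_j$ is smooth
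and supported in $|x^--y_j^-|\le1$. Each of its derivatives is bounded by a
polynomial in $x^+-y_j^+$, whose degree does not depend on $\delta$. On the
support of $\varphi_j$, decrease in $y_j^-$ implies decrease in $x^-$. Hence
$f\mapsto h=f-\varphi_j\bar f$ is continuous on the Schwartz space.

Since $\int h\,dx^-=0$, we have
\begin{equation}
K_jf=-\int_{-\infty}^{x^-}h\,dx^-=\int_{x^-}^{\infty}h\,dx^- .
\end{equation}
Using the first form for $x^-\le0$ and the second for $x^-\ge0$ bounds every
Schwartz seminorm of $K_jf$ by one of $h$. No step enlarges the support in the
transverse variables, so $K_j$ preserves $\Sd$.

\section{Verification of (\ref{bound})}

In each case we bound the integrand by $(1+m^2)^{-1}$ times an integrable
function independent of $m$. Dominated convergence then also gives the limit
$m\to0$. Constants depending on $\theta$ are absorbed in $\|f\|$.

First consider $\Theta(k_0)\delta(k^2-m^2)=d^3k/2k_0$, multiplied by a bounded
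function which is continuous on $\bar V_+\setminus\{0\}$. On the mass shell,
$1/k_0\le1/|\vec k|$ and $|f|\le\|f\|(1+m^2)^{-1}(1+|\vec k|)^{-4}$, which
gives the required bound. This covers the first term of (\ref{Wm}) for
$\theta<\pi/4$, and its $g_{\mu\nu}$ part for $\theta=\pi/4$.

For $\theta<\pi/4$ the second term of (\ref{Wm}) gives
\begin{equation}
-\int_{k_+>0}d^3\uk\;\frac{\partial}{\partial k_-}
\Big[\frac{G_{\mu\nu}f}{m^2-k^2}\Big]_{k_-=0}.
\end{equation}
Here $G$ and $k^2$ are quadratic forms, and $Q\ge n^2|\uk|^2$. The integrand
is therefore at most a constant times
\begin{equation}
\frac{|\uk|\,|f|+|\uk|^2\,|\partial f/\partial k_-|}{m^2+|\uk|^2}.
\end{equation}
The inequality $(m^2+s)^{-1}\le(1+s^{-1})(1+m^2)^{-1}$, with $s=|\uk|^2$,
gives a bound of the required form.

For $\theta=\pi/4$ the physical and ghost terms have to be combined, as in
ref.~\cite{NM}. We write
\begin{equation}
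W^m_{\mu\nu}=-g_{\mu\nu}\Theta(k_0)\delta(k^2-m^2)
+(n_\mu k_\nu+k_\mu n_\nu)S^m,
\end{equation}
\begin{equation}
\langle S^m,f\rangle=\int_{k_+>0}d^3\uk\;
\frac{f(\kappa,\uk)-f(0,\uk)}{k_\perp^2+m^2},\qquad
\kappa=\frac{k_\perp^2+m^2}{2k_+},
\end{equation}
where the first argument of $f$ is $k_-$. The numerator is at most
$\|f\|\min(1,\kappa)(1+|\uk|)^{-4}$. For $m\ge1$ the integrand is thus at most
$\|f\|m^{-2}(1+|\uk|)^{-4}$. For $m\le1$ we use
$\min(1,\kappa)\le\kappa^{1/2}$ to bound it by
\begin{equation}
\frac{\|f\|}{\sqrt{2k_+}\;|k_\perp|\,(1+|\uk|)^4},
\end{equation}
which is integrable. This proves (\ref{bound}).

Finally, the mass shell can be parametrized by $\uk$ for all
$\theta\le\pi/4$. Thus $\langle W^{\ML},f\rangle$ is an absolutely convergent
integral with respect to $d^3\uk\,d\rho$. Translating $x^+$ by $s$ multiplies
its integrand by $e^{-ik_+s}$. By the Riemann-Lebesgue lemma, $W^{\ML}$
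decays.

\end{document}
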